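\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\T}{\mathsf{Trees}_A}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\fork}{\mathsf{fork}}
\newcommand{\loops}{\mathsf{loops}}
\newcommand{\state}{\mathsf{state}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\ph}{\mathsf{ph}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\EXP}{\mathsf{EXP}}

\title{The Decidability of the Existential Theory\\ of Term Rewrite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first-order theory of the one-step rewrite relation of a term rewrite
system is undecidable in general, already for sentences with one quantifier
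alternation. For existential sentences, decidability was known only without
negation or under restrictions on the rules. We prove that the existential
theory is decidable for all finite term rewrite systems. The system may be part
of the input, and formulas may contain function symbols, equality and regular
constraints. More precisely, we show that every satisfiable quantifier-free
formula has a solution of doubly exponential height. This places the problem in
$3\NEXP$.
\end{abstract}

\section{Introduction}

A term rewrite system defines an infinite graph. Its nodes are the ground terms,
and its edges are the single rewrite steps. The first-order theory of this graph
is known as the \emph{theory of one-step rewriting}. Comon and Dauchet asked
whether it is always decidable; this is Problem~51 in the RTA list of open
problems \cite{DJK93}. Treinen \cite{Tre98} gave a negative answer, which was
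later sharpened to very restricted systems \cite{Mar97,STTT01,Vor02}.

All these undecidability proofs use a quantifier alternation. The existential
fragment was studied in several subsequent papers, with the following outcome.
Sentences \emph{without negation} are decidable for all systems
\cite{NPR97,SS02}. With negation, decidability was shown for quasi-shallow
systems \cite{CSTT99} and for linear systems without certain overlaps
\cite{LR99}. To the best of our knowledge, the general case has remained open
since then. In this paper we settle it. Our results are the following, where $n$
is the combined size of the rewrite system and the formula:
\begin{itemize}
\item Every satisfiable quantifier-free formula over the one-step rewrite
relations of a finite term rewrite system has a solution that consists of trees
of height $2^{2^{\poly(n)}}$.
\item The uniform existential theory of term rewrite graphs is decidable. It
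belongs to $3\NEXP$ (triply exponential nondeterministic time).
\end{itemize}
The rules are arbitrary. They may be non-linear on both sides, overlap in any
way, and have extra variables on the right. In particular, one can decide
whether a given finite labelled graph is an induced subgraph of a given term
rewrite graph. In view of \cite{Tre98}, the result cannot be extended to one
quantifier alternation.

Our search for small solutions parallels the idea by which G\"oller and Lohrey \cite{GL14}
determined the complexity of the first-order theory of \emph{ground} tree
rewrite graphs. A few rewrite steps touch only a small portion of a large tree.
The untouched portion can therefore be cut off and replaced by a smaller one.
The replacement is picked from many candidates by the pigeonhole principle, so
that it creates no unwanted connection to the trees that are already fixed. This
bounds the range of the quantifiers, as in the method of Ferrante and Rackoff
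\cite{FR79}.

For rules with variables, such an argument meets two obstacles. First, a rule can move,
copy or erase large subtrees. An untouched portion is then shared by several
trees of a solution, possibly with a shift, and it has to be cut out of all of
them consistently. We deal with this by uncovering a minimal solution from the
top, following the paths that lead to the rewrite positions. We show that, after
a bounded number of steps, either one of these paths ends or some of them run
together through a portion that nothing else depends on. This portion is either
unconstrained or periodic.

Second, a negated rewrite atom imposes a disequality at every node of an
arbitrarily long path. The number of coincidences that a replacement must avoid
is thus not bounded in advance, and a direct pigeonhole argument is circular. We
break the circle by cutting twice. The first cut ignores those coincidences that
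determine a subtree completely, and it leaves only a short path. The second cut
removes the few coincidences that can occur along this short path.

Some ingredients have predecessors. The distinction between
unconstrained and periodic portions corresponds to the distinction between
clusters and cycles in Schmidt-Schau\ss's algorithm for stratified context
unification \cite{SS02}. The two kinds of coincidences correspond to the close
and remote equalities of Comon and Jacquemard \cite{CJ03}. Our pigeonhole lemma
rests on the chain condition for term equations, which M\"uller-Olm, R\"uthing
and Seidl \cite{MRS05} applied to programs with disequality guards. The proof of
the upper bound uses none of the theorems of these papers.

\section{Related work}

\subsection{The full first-order theory}

Dauchet and Tison \cite{DT90} proved that ground tree rewrite graphs have a
decidable first-order theory. G\"oller and Lohrey \cite{GL14} showed that this
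theory is complete for doubly exponential alternating time with polynomially
many alternations. With variables, undecidability holds for linear systems
\cite{Tre98}, for linear shallow systems \cite{STTT01}, for right-ground
terminating systems \cite{Mar97}, and for linear canonical systems \cite{Vor02}.

\subsection{Existential fragments}

Niehren, Pinkal and Ruhrberg \cite{NPR97} reduced the positive existential
theory to stratified context unification; see \cite{NTT00} for a converse. The
latter problem is decidable \cite{SS02} and in fact $\mathsf{NP}$-complete
\cite{LSV11}. Unrestricted context unification belongs to $\mathsf{PSPACE}$
\cite{Jez19}. These results concern equations and do not cover negated rewrite
atoms.

Caron, Seynhaeve, Tison and Tommasi \cite{CSTT99} allow negation, equality and
regular constraints, provided that all variables in the rules occur at depth
one. Limet and R\'ety \cite{LR99} allow negation for linear systems without
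critical pairs in which no left-hand side overlaps its own right-hand side at
the root. Our theorem contains both results.

\subsection{Ground reducibility}

A single negated atom can state that a tree contains no instance of a given
non-linear term. Hence, any decision procedure for the existential theory also
decides ground reducibility. This problem is decidable \cite{Pla85,DCC95} and
$\EXP$-complete \cite{CJ03}.

\section{Preliminaries}

We write $[i,j]$ for the set of integers from $i$ to $j$, and $\Z_\ell$ for the
integers modulo $\ell$. See \cite{BN98} for background on terms and unification.

\subsection{Terms and contexts}

Let $A$ be a finite ranked alphabet with at least one constant. A \emph{tree} is
a term over $A$ without variables, and $\T$ is the set of all trees. Positions
are words over the positive integers, and $t|_w$ is the subterm of $t$ at
position $w$. The \emph{depth} of a position is its length. The \emph{height} of
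a term is the largest depth of a position, and its \emph{size} is the number of
its positions. Substitutions are written on the right. A \emph{valuation} is a
substitution whose values are trees.

A \emph{context} $C$ is a term with exactly one occurrence of a hole $\Box$, and
$C[t]$ results from filling the hole with $t$. A \emph{letter} is a context
$f(t_1,\ldots,\Box,\ldots,t_q)$ in which all $t_i$ are trees. They are called
its \emph{side trees}. A context without variables is a unique product
$c_1\cdots c_e$ of letters, read from the root to the hole. We treat it as a
word, and we speak of its length and its suffixes.

For trees $s,t$ we write $s\parallel_w t$ if $s=C[s|_w]$ and $t=C[t|_w]$ for a
context $C$ with the hole at $w$.

\begin{lem}\label{lem-fork}
For trees $s\neq t$ there is a position $\fork(s,t)$ such that $s\parallel_w t$
holds exactly for the prefixes $w$ of $\fork(s,t)$. The two subtrees at
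$\fork(s,t)$ have different root symbols or differ in at least two arguments.
\end{lem}

\begin{proof}
The set of all $w$ with $s\parallel_w t$ is non-empty and prefix-closed. Two
incomparable positions in it would imply $s=t$. Its maximal element has the
stated property, since otherwise it could be extended.
\end{proof}

\subsection{Unification}

The usual unification algorithm decomposes equations
$f(s_1,\ldots,s_q)=f(t_1,\ldots,t_q)$ and deletes trivial equations. Given an
equation $x=t$, where $x$ does not occur in $t$, it eliminates $x$ by the
substitution $x\mapsto t$. For a solvable system it produces a most general
unifier (mgu) $\theta$, and every solution $\sigma$ satisfies
$\sigma=\theta\sigma$. The \emph{dimension} of a solvable system over a set $Y$
of variables is the number of variables that occur in the terms $y\theta$ with
$y\in Y$.

\begin{lem}\label{lem-mgu}
The following holds:
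\begin{enumerate}
\item[(a)] Let $S$ be a set of terms that is closed under subterms, and let
$\theta$ be the mgu of some equations between members of $S$. Then $S\theta$ is
closed under subterms. Every non-variable member of $S\theta$ is the image of a
non-variable member of $S$.
\item[(b)] If adding equations to a system over $Y$ removes some but not all of
its solutions, then the dimension decreases.
\end{enumerate}
\end{lem}

\begin{proof}
Point (a) holds for a single elimination $x\mapsto t$ with $t\in S$, and it
follows in general by induction. For (b), apply the old mgu to the new
equations. They do not all become trivial, so a further variable is eliminated.
\end{proof}

\subsection{Term rewrite graphs}

A \emph{term rewrite system} is a tuple $\R=(A,\Sigma,R)$, where $\Sigma$ is a
finite set of actions and $R$ is a finite set of \emph{rules} $\rho=(l,a,r)$.
Here $a\in\Sigma$, and $l,r$ are arbitrary terms over $A$. For trees $s,t$ we
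define:
\begin{align*}
s\Rightarrow_\rho t &\quad\text{if } s=l\tau \text{ and } t=r\tau
   \text{ for some valuation } \tau,\\
s\to_\rho t &\quad\text{if } s\parallel_w t \text{ and }
   s|_w\Rightarrow_\rho t|_w \text{ for some position } w.
\end{align*}
The \emph{term rewrite graph} of $\R$ has the node set $\T$. It has an edge
$s\xrightarrow{a}t$ if $s\to_\rho t$ for some rule $\rho$ with action $a$.

A \emph{pattern} is either a rule or the symbol $\eq$. We view $\eq$ as having
the same variable on both sides, so that $s\Rightarrow_\eq t$ means $s=t$.
Finally, let
\[
\loops(t)=\{\rho\in R\mid t\to_\rho t\}
=\{\rho\in R\mid u\Rightarrow_\rho u \text{ for some subtree } u \text{ of } t\}.
\]

\begin{exa}
Let both sides of $\rho$ be $f(z,z)$. Then $\neg(x\to_\rho x)$ says that no
$f$-node of $x$ has two equal arguments. This condition is in general not
regular.
\end{exa}

\begin{exa}
Let $\rho$ rewrite the constant $e$ to $f(e,z)$. The solutions of
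$x\to_\rho f(x,y)$ are given by $x=f(f(\cdots f(e,y)\cdots,y),y)$, with any
number of occurrences of $f$. So a single step can force arbitrarily many
subtrees to be equal.
\end{exa}

We consider formulas with atoms $s=t$, $s\xrightarrow{a}t$ and $s\in L$. Here
$s,t$ are terms, and $L$ is a regular tree language given by a nondeterministic
tree automaton. Variables range over $\T$. The \emph{uniform existential theory
of term rewrite graphs} consists of all pairs $(\R,\exists\overline{x}\,\varphi)$
such that $\varphi$ is a Boolean combination of atoms and
$\exists\overline{x}\,\varphi$ is a true sentence in the term rewrite graph
of~$\R$.

\section{A $3\NEXP$ upper bound}

Our main result is the following.

\begin{thm}\label{thm-main}
The uniform existential theory of term rewrite graphs is decidable and belongs
to $3\NEXP$.
\end{thm}

It is a consequence of a bound on the height of solutions.

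\begin{thm}\label{thm-height}
Let $\R$ be a term rewrite system and $\varphi$ a quantifier-free formula, of
combined size $n$. If $\varphi$ has a solution, then it has a solution in which
all trees have height at most $2^{2^{\poly(n)}}$.
\end{thm}

Indeed, trees of this height have triply exponential size. We can guess them and
evaluate $\varphi$ in time polynomial in $n$ and their size. The rest of this
section proves Theorem~\ref{thm-height}.

We replace every atom $s\xrightarrow{a}t$ by a disjunction of atoms
$s\to_\rho t$, and we fix the following data:
\begin{itemize}
\item $k\le\poly(n)$ is one plus the number of these rewrite atoms.
\item $b\in[2,n+2]$ is an upper bound on the ranks in $A$.
\item $d\in[1,n+1]$ exceeds the heights of both sides of all rules.
\item $\state(t)$ is the state reached on $t$ by a complete deterministic
bottom-up automaton with at most $2^n$ states. The automaton is chosen such that
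$\state(t)$ determines membership in all languages that occur in $\varphi$.
\item $\sigma_*$ is a solution of $\varphi$ of minimal total size, and $x_*$ is
an arbitrary variable of $\varphi$.
\end{itemize}
It suffices to bound the height of $x_*\sigma_*$. For trees $t,t'$ we write
$t'\sqsubseteq t$ if $\state(t')=\state(t)$ and $\loops(t')\subseteq\loops(t)$.

\subsection{Configurations}

A configuration describes the portion of $\sigma_*$ that has been uncovered so
far, together with the rewrite atoms that are not yet resolved inside this
portion. Formally, a \emph{configuration} consists of a finite non-empty set $S$
of terms that is closed under subterms (the \emph{skeleton}), a valuation
$\sigma$ of the variables in $S$, and a list of at most $k$ \emph{obligations}.
An obligation has two \emph{heads} $s,t\in S$ and a position $w$, its
\emph{spine}, with $s\sigma\parallel_w t\sigma$. There are three kinds:
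\begin{itemize}
\item A \emph{positive} obligation for a rule $\rho$ satisfies
$(s\sigma)|_w\Rightarrow_\rho(t\sigma)|_w$. Its \emph{literal} is $s\to_\rho t$.
\item A \emph{negative} obligation for $\rho$ satisfies $s\sigma\neq t\sigma$,
$w=\fork(s\sigma,t\sigma)$ and $s\sigma\not\to_\rho t\sigma$. Its literal is
$\neg(s\to_\rho t)$.
\item A \emph{neutral} obligation satisfies $s=t$. Its literal is
$\mathsf{true}$.
\end{itemize}
The \emph{size} of the configuration is $m=|S|+1\ge2$. We call a number
\emph{moderate} if it is at most $m^{2^{\poly(n)}}$. The polynomial will never
depend on the input or on the configuration.

A valuation $\tau$ of the variables in $S$ is a \emph{replacement} if the
following holds:
\begin{enumerate}
\item[(R1)] For all $u,v\in S$ and all patterns $\pi$, if
$u\tau\Rightarrow_\pi v\tau$ then $u\sigma\Rightarrow_\pi v\sigma$.
\item[(R2)] $x\tau\sqsubseteq x\sigma$ for all variables $x\in S$.
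\item[(R3)] $\tau$ satisfies the literals of all obligations.
\end{enumerate}
It is \emph{smaller} if the size of $x\tau$ is at most that of $x\sigma$ for all
$x$, with strict inequality for some $x$. A configuration without a smaller
replacement is \emph{tight}.

\begin{lem}\label{lem-colour}
If $\tau$ is a replacement, then $u\tau\sqsubseteq u\sigma$ for all $u\in S$.
\end{lem}

\begin{proof}
We use induction on $u$, starting from (R2). The state of a tree is determined
by its root symbol and the states of its arguments. A rule
$\rho\in\loops(u\tau)$ belongs to the set $\loops$ of some argument, or it
satisfies $u\tau\Rightarrow_\rho u\tau$. In the latter case (R1) applies.
\end{proof}

\begin{lem}\label{lem-initial}
There is a tight configuration of size at most $n+1$ with a neutral obligation
whose spine is a longest position of $x_*\sigma_*$.
\end{lem}

\begin{proof}
Consider all atoms $s=t$ and $s\to_\rho t$ of $\varphi$ with
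$s\sigma_*=t\sigma_*$, and let $\theta$ be the mgu of the corresponding
equations $s=t$. The skeleton is the image under $\theta$ of the set of all
subterms of $\varphi$, and $\sigma$ is the restriction of $\sigma_*$. Every atom
$s\to_\rho t$ that is true under $\sigma_*$ yields a positive obligation with
heads $s\theta,t\theta$. Every false atom $s\to_\rho t$ with
$s\sigma_*\neq t\sigma_*$ yields a negative one. We add the required neutral
obligation with head $x_*\theta$.

Let $\tau$ be a replacement. We claim that every atom has the same truth value
under $\theta\tau$ and under $\sigma_*$. True equations stay true by the choice
of $\theta$, and false equations stay false by (R1). Membership atoms are
covered by Lemma~\ref{lem-colour}. Rewrite atoms with an obligation are covered
by (R3). Each remaining rewrite atom has $s\theta=t\theta$ and
$\rho\notin\loops(s\theta\sigma)$, and it stays false by Lemma~\ref{lem-colour}.
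Hence $\theta\tau$ solves $\varphi$. By the minimality of $\sigma_*$, the
replacement $\tau$ is not smaller.
\end{proof}

We now define operations on configurations. All substitutions in them are
applied to the whole skeleton and to all heads. To \emph{expand} a variable $x$
with $x\sigma=f(t_1,\ldots,t_q)$, we substitute $f(x_1,\ldots,x_q)$ for $x$. The
$x_i$ are fresh variables with $x_i\sigma=t_i$, and they are added to the
skeleton.

To \emph{advance} a set $J$ of obligations with non-empty spines, we first
expand all variables that are heads of obligations in $J$. Each obligation in
$J$ then has heads $f(s_1,\ldots,s_q)$, $f(t_1,\ldots,t_q)$ and a spine $iw$. We
replace it by the obligation of the same kind with heads $s_i,t_i$ and spine
$w$, and we record the equations $s_j=t_j$ for $j\neq i$. The valuation $\sigma$
solves all recorded equations. Finally, we apply their mgu.

To \emph{close} an obligation with heads $s,t$ and empty spine, we delete it
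after the following preparation. If it is positive, we add fresh copies $l,r$ of
the two sides of its rule, with their subterms, to the skeleton. We extend
$\sigma$ such that $l\sigma=s\sigma$ and $r\sigma=t\sigma$, and we apply the mgu
of $s=l$ and $t=r$. If it is negative, we expand those of $s,t$ that are
variables.

\begin{lem}\label{lem-step}
Advancing and closing preserve tightness, and they increase the size by at most
$2kb+n$.
\end{lem}

\begin{proof}
The size bound follows from Lemma~\ref{lem-mgu}(a). Let $\theta$ be the total
substitution that is applied, and let $S',\sigma'$ be the new skeleton and
valuation. Then $\sigma=\theta\sigma'$ on the old variables, and $S'$ is the set
of subterms of $S\theta$. In particular, every variable in $S'$ occurs in
$x\theta$ for some old variable $x$.

Assume that $\tau$ is a smaller replacement for the new configuration. Then
$\theta\tau$ is smaller than $\sigma$. It satisfies (R1) because
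$S\theta\subseteq S'$, and (R2) by Lemma~\ref{lem-colour}. Condition (R3) is
clear except for a negative obligation that was advanced or closed. Let $s,t$ be
its old heads and $\rho$ its rule. By (R1), we do not have
$s\theta\tau\Rightarrow_\rho t\theta\tau$.

If the obligation was advanced to argument $i$, then $s\theta$ and $t\theta$
coincide outside this argument. Their $i^{\text{th}}$ arguments remain different
under $\tau$ by (R1) for $\eq$. So a rewrite step below the root would have to
take place in argument $i$, and this contradicts the new literal.

If the obligation was closed, then $s\theta$ and $t\theta$ have different root
symbols, or two pairs of their arguments differ under $\sigma'$
(Lemma~\ref{lem-fork}). By (R1) the same holds under $\tau$, and no step below
the root is possible.

Thus $\theta\tau$ is a smaller replacement for the old configuration.
\end{proof}

\subsection{A pigeonhole lemma}

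Let $X$ be a set of at most $2k$ variables. An \emph{$X$-valuation} is a mapping
$X\to\T$. A \emph{match set} is a set of $X$-valuations of the form
\[
\{\tau\mid u\tau\Rightarrow_\pi v\tau\},
\]
where $\pi$ is a pattern and $u,v$ are terms with variables from $X$. There is
no bound on the size of $u$ and $v$. If $(C_x)_{x\in X}$ are contexts without
variables, then the preimage of a match set under
$\tau\mapsto(C_x[x\tau])_{x\in X}$ is again a match set.

The \emph{type} of $\tau$ records for every $x\in X$ the value $\state(x\tau)$
and the symbols of $x\tau$ at all positions of depth less than $d$. There are at
most $Q=(2^n(|A|+1)^{b^d})^{2k}$ types. Let
\[
M=2kb^d \qquad\text{and}\qquad P(N)=Q\cdot(N+1)^M .
\]
If $N$ is moderate, then so is $P(N)$. The next lemma has a role similar to the one that
the choice among many pairwise distant trees plays in \cite{GL14}.

\begin{lem}\label{lem-pigeon}
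Let $\tau_1,\ldots,\tau_L$ be $X$-valuations with $L>P(N)$. For every $i$, let
$B_i$ be a union of at most $N$ match sets with $\tau_i\notin B_i$. Then there
are $i<j$ such that $\tau_i$ and $\tau_j$ have the same type and
$\tau_j\notin B_i$.
\end{lem}

\begin{proof}
Assume the contrary and fix a type. We show that at most $(N+1)^M$ indices have
this type. For $x\in X$, let $t_x$ be the term that has the prescribed symbols
at depth less than $d$ and a fresh variable at every position of depth $d$. The
set $Y$ of these variables has at most $M$ elements. Every $\tau_i$ of our type
satisfies $x\tau_i=t_x\eta_i$ for a valuation $\eta_i$ of $Y$.

Consider the match set given by $u,v,\pi$, and substitute $t_x$ for each $x$ in
$u$ and $v$. All variables of the resulting terms $u',v'$ have depth at least
$d$, whereas all positions of $\pi$ have smaller depth. So it does not depend on
$\eta$ whether $u'\eta$ and $v'\eta$ carry the function symbols that $\pi$
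requires. If they do, then $u'\eta\Rightarrow_\pi v'\eta$ holds exactly if any
two occurrences of the same variable in $\pi$ meet equal subtrees. Hence, in
terms of $\eta$, the match set is empty or is the solution set of a finite
system of equations over $Y$.

We prove by induction on $e$ that a system of dimension $e$ is solved by
$\eta_i$ for at most $(N+1)^e$ indices $i$. Let $i$ be the first such index.
Every later such index $j$ has $\tau_j$ in one of the match sets of $B_i$. If we
add the equations of this match set, we lose the solution $\eta_i$ and keep
$\eta_j$. By Lemma~\ref{lem-mgu}(b), the dimension decreases. So there is no
later index if $e=0$. Otherwise, there are at most
$1+N(N+1)^{e-1}\le(N+1)^e$ indices in total. The empty system has dimension at
most $M$, which concludes the proof.
\end{proof}

We will take for $X$ a set of variables of a configuration, and we will extend
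$X$-valuations by $\sigma$ on all other variables. Then (R1) says that $\tau$
avoids a family of at most
\[
N_0=(|R|+1)\,m^2
\]
match sets, none of which contains $\sigma$. We call them the \emph{skeleton
traps}.

\subsection{The overlap graph}

The \emph{overlap graph} of a configuration has the subterms of all heads as
vertices. Every vertex $f(u_1,\ldots,u_q)$ has, for each $i$, an edge with label
$i$ to its \emph{child} $u_i$. Every obligation contributes unlabelled edges in
both directions between its heads. A walk \emph{spells} the sequence of its
labels. Let $\lambda<m$ be the number of vertices that are not variables. We say
that a spine is \emph{long} if its length exceeds $200km$.

\begin{lem}\label{lem-walk}
Every infinite walk with infinitely many labelled edges contains an unlabelled
edge whose spine is a prefix of the word spelled by the rest of the walk.
\end{lem}

\begin{proof}
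Consider an edge from $u$ to $v$ and a position $w$ of $v\sigma$. If the edge
has label $i$, then $iw$ is a position of $u\sigma$. If it is unlabelled and its
spine is not a prefix of $w$, then $w$ is a position of $u\sigma$. Assume that
the lemma fails for a walk that starts in $u$. Going backwards along any finite
initial part of the walk, we see that this part spells a position of $u\sigma$.
This is impossible, since $u\sigma$ is finite.
\end{proof}

The two heads of an obligation belong to the same strongly connected component
$K$. In this case we speak of an \emph{obligation of $K$}. For a non-empty word
$p=p_0\cdots p_{\ell-1}$ and $i\in\Z_\ell$, let $p^{(i)}$ be the infinite word
$p_ip_{i+1}p_{i+2}\cdots$ with indices modulo $\ell$. The next lemma says that a
component cannot branch as long as all spines are long.

\begin{lem}\label{lem-phase}
Assume that all spines are long. Let $K$ be a strongly connected component that
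contains a labelled edge. Then there are a word $p=p_0\cdots p_{\ell-1}$ and a
mapping $\ph:K\to\Z_\ell$ (the phase) such that:
\begin{enumerate}
\item[(a)] Unlabelled edges in $K$ join vertices of equal phase.
\item[(b)] A labelled edge from $u$ to $v$ in $K$ has the label $p_{\ph(u)}$,
and $\ph(v)=\ph(u)+1$.
\item[(c)] The spine of some obligation of $K$ is a prefix of $p^{(i)}$, where
$i$ is the phase of its heads.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $o\in K$. For $u\in K$, choose shortest walks from $o$ to $u$ and from $u$
to $o$, and let them spell $\alpha_u$ and $\beta_u$. We obtain a closed walk at
$o$ that spells $\alpha_u\beta_u$. For every edge from $u$ to $v$ in $K$ we also
obtain a closed walk that spells $\alpha_u\gamma\beta_v$, where $\gamma$ is the
label of the edge or the empty word. Each of these walks has at most $2m+1$
labelled edges and at most $2k+1$ unlabelled edges.

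We claim that the words spelled by these closed walks commute pairwise.
Otherwise, concatenating two of the walks in both orders gives closed walks
$W_0,W_1$ that spell different words of the same length $e\le4m+2$. Together,
$W_0$ and $W_1$ have at most $h=8k+4$ occurrences of unlabelled edges.

For $j\in[0,h]$, form an infinite walk by concatenating $W_0$ and $W_1$
according to the sequence $(0^j1)^\omega$. Lemma~\ref{lem-walk} yields an
unlabelled edge on this walk, which corresponds to one of the at most $h$
occurrences. Its spine has length greater than $200km\ge(2h+3)e$. The occurrence
and its spine therefore determine the $2h+2$ bits of $(0^j1)^\omega$ that follow
the current block. These bits contain at least two ones, and so they determine
$j$. Thus $h+1$ values of $j$ give pairwise different occurrences, a
contradiction.

Pairwise commuting words are powers of a single word $p$. At least one of our
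words is non-empty, so $\ell=|p|\ge1$. Put $\ph(u)=|\alpha_u|\bmod\ell$. Since
$\alpha_v\beta_v$ and $\alpha_u\gamma\beta_v$ are powers of $p$, we get (a)
and (b). For (c), apply Lemma~\ref{lem-walk} to the infinite repetition of a
closed walk in $K$ with a labelled edge. By (a) and (b), the part of this walk
that starts in a vertex $u$ spells $p^{(\ph(u))}$.
\end{proof}

A \emph{source component} is a strongly connected component $K$ that no edge
enters from outside. In particular, a vertex outside $K$ has no subterm in $K$.
A source component contains a vertex without a parent, and hence it has an
obligation. Every variable in $K$ is a head, because otherwise it would have no
outgoing edge and would form a component that is entered from a parent. So $K$
contains at most $2k$ variables.

A \emph{sink} of $K$ is a vertex of $K$ without a child in $K$. We call a source
component
\begin{itemize}
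\item \emph{reducible} if some sink is not a variable,
\item \emph{free} if all its vertices are variables, and
\item \emph{periodic} in all other cases.
\end{itemize}

\begin{exa}
Consider a single obligation. For the heads $x$ and $f(y,z)$, the source
component $\{x,f(y,z)\}$ is reducible. For the heads $x$ and $y$, it is free.
For the heads $x$ and $f(x,y)$, the source component $\{x,f(x,y)\}$ is periodic,
with $p=1$.
\end{exa}

\begin{lem}\label{lem-reducible}
Assume that all spines are long and that $K$ is reducible. Advancing the set of
all obligations of $K$ decreases $\lambda$.
\end{lem}

\begin{proof}
Call a vertex of $K$ \emph{maximal} if it has no parent. Let $\mu$ be the number
of maximal vertices of $K$ that are not variables, and let $\nu$ be the number
of variables in $K$ that are not maximal.

Delete the maximal vertices of $K$ from the vertex set, expand the variables of
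$K$ in the remaining terms, and add all fresh variables of the expansion. The
resulting set is closed under subterms and has at most $\lambda-\mu+\nu$
non-variable members. It contains the new heads and both sides of all recorded
equations. By Lemma~\ref{lem-mgu}(a), the new value of $\lambda$ is at most
$\lambda-\mu+\nu$.

By Lemma~\ref{lem-phase}(b), each vertex of $K$ has at most one child in $K$.
Moreover, all ancestors of a vertex of $K$ belong to $K$. So every maximal
vertex has exactly one sink among its subterms. Each of the $\nu$ variables
above is a sink and a subterm of a maximal non-variable vertex. The same is true
of a sink that is not a variable. Hence $\mu\ge\nu+1$.
\end{proof}

\subsection{Free components}

In a free component, the values of all variables begin with a common context,
which we may edit at will as far as the positive obligations are concerned. The
difficulty is that every letter we keep imposes new disequalities on everything
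below it. The proof of the next lemma contains the two cuts announced in the
introduction.

\begin{lem}\label{lem-free}
Let $K$ be a free component of a tight configuration. Let $T$ be the length of
the longest common prefix of the spines of its obligations. Then $T$ is
moderate.
\end{lem}

\begin{proof}
Put $X=K$. Since $K$ is connected by its obligations, there are letters
$c_0,\ldots,c_{T-1}$ and $X$-valuations $\sigma_0,\ldots,\sigma_T$ such that
\[
x\sigma_0=x\sigma \qquad\text{and}\qquad x\sigma_i=c_i[x\sigma_{i+1}]
\qquad (x\in X,\ i<T),
\]
and the holes of these letters follow the common prefix of the spines. For a
context $C$ without variables, let $C\tau$ denote the $X$-valuation
$x\mapsto C[x\tau]$.

Let $\Gamma$ contain the triple $(x,y,\rho)$ for every negative obligation of
$K$ with heads $x,y$ and rule $\rho$. Let it also contain $(x,x,\rho)$ for all
$x\in X$ and $\rho\in R\setminus\loops(x\sigma)$. Then $|\Gamma|\le\poly(n)$ and
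\begin{equation}\label{eq-gamma}
x\sigma_i\not\to_\rho y\sigma_i
\qquad\text{for all }(x,y,\rho)\in\Gamma,\ i\in[0,T].
\end{equation}
For $\gamma=(x,y,\rho)\in\Gamma$ we define the match set
\[
F(D,\gamma)=\{\tau\mid D[x\tau]\Rightarrow_\rho D[y\tau]\}.
\]
A set of $X$-valuations is \emph{pinned} if there is a variable in $X$ on which
all its members agree. The empty set is pinned. So is every subset of a pinned
set, and every preimage of a pinned set under a mapping $\tau\mapsto C\tau$.

\medskip\noindent
\emph{Claim 1. Fix $C$. Among the sets $F(D,\gamma)$, where $D$ is a non-empty
suffix of $C$ and $\gamma\in\Gamma$, there are at most
$N_1=d|\Gamma|+|X|^2\,2^{4d}$ different sets that are not pinned.}

\smallskip
The suffixes of length less than $d$ contribute at most $d|\Gamma|$ sets. Let
$D$ have length at least $d$, and assume that $F(D,(x,y,\rho))$ is not pinned.
No position of $\rho$ reaches the hole of $D$. So this set is defined by
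equations between subterms of $D[x]$ and $D[y]$ at depth less than $d$. Each
such subterm is a tree or has the form $E[z]$, where $z\in\{x,y\}$ and $E$
results from $D$ by removing fewer than $d$ initial letters.

An equation between two trees is true, since the set is not empty. An equation
between a tree and $E[z]$ does not occur, since it would pin the set. Consider
an equation $E[z]=E'[z']$, where $E$ is longer than $E'$ by $e\in[0,d-1]$
letters. Compare the first letters of $E$ and $E'$. If their holes were in
different arguments, one of the equations between the arguments would pin $z$.
So the two letters are equal and can be cancelled. Repeating this, we arrive at
$E''[z]=z'$, where $E''$ is the suffix of $C$ of length $e$.

For fixed $x,y$ there are at most $4d$ equations of this last form, and our set
is defined by some of them. This proves Claim~1.

\medskip
The \emph{traps} of a context $C$ are the preimages of the skeleton traps under
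$\tau\mapsto C\tau$, together with the sets $F(D,\gamma)$ for all non-empty
suffixes $D$ of $C$ and all $\gamma\in\Gamma$. All traps are match sets. If $C$
has length $e$, then it has at most $N_0+e|\Gamma|$ traps. By Claim~1, at most
$N_0+N_1$ different traps are not pinned.

A \emph{route} to $j\in[0,T]$ is a sequence $0\le i_1<\cdots<i_e<j$ with
$e\ge0$ that has the following property. If we set $i_0=-1$ and $i_{e+1}=j$,
then $\sigma_{i_h}$ and $\sigma_{i_{h-1}+1}$ have the same type for all
$h\in[1,e+1]$. The context of the route is $c_{i_1}\cdots c_{i_e}$.

\medskip\noindent
\emph{Claim 2. Let $C$ be the context of a route to $j$. If $\sigma_j$ lies in
no trap of $C$, then $C\sigma_j$ is a replacement.}

\smallskip
Condition (R1) holds because $C\sigma_j$ avoids the skeleton traps. The
equalities of types along the route give
$\state(C[x\sigma_j])=\state(x\sigma)$. Every subtree of $C[x\sigma_j]$ is a
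subtree of $x\sigma$ or has the form $D[x\sigma_j]$ for a non-empty suffix $D$
of $C$. So the traps for the triples $(x,x,\rho)$ yield (R2).

For (R3), only the obligations of $K$ matter, since the heads of the others
contain no variable from $X$. A positive literal holds under $\sigma_j$ and
hence under $C\sigma_j$. For a negative obligation with heads $x,y$ we have
$x\sigma_j\neq y\sigma_j$. So a rewrite step from $C[x\sigma_j]$ to
$C[y\sigma_j]$ takes place strictly above the hole of $C$ or inside it. The
traps exclude the first case, and \eqref{eq-gamma} excludes the second. This
proves Claim~2.

\medskip\noindent
\emph{Claim 3. For every $j\in[0,T]$ there is a route to $j$ of length at most
$P(N_0+N_1)$ such that all traps of its context that contain $\sigma_j$ are
pinned.}

\smallskip
We choose $i_1,i_2,\ldots$ greedily. Let $U_h$ be the union of those traps of
$c_{i_1}\cdots c_{i_{h-1}}$ that are not pinned. We maintain the invariant
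\[
i_{h-1}<j \qquad\text{and}\qquad \sigma_{i_{h-1}+1}\notin U_h,
\]
which holds for $h=1$. Let $i_h$ be the largest $i\le j$ such that
$\sigma_i\notin U_h$ and $\sigma_i$ has the type of $\sigma_{i_{h-1}+1}$. The
invariant gives $i_h>i_{h-1}$. If $i_h=j$, we stop with the route
$i_1,\ldots,i_{h-1}$.

Otherwise, we check the invariant for $h+1$. A trap of $c_{i_1}\cdots c_{i_h}$
is either a set $F(c_{i_h},\gamma)$ or the preimage of a previous trap under
$\tau\mapsto c_{i_h}\tau$. In the first case it misses $\sigma_{i_h+1}$ by
\eqref{eq-gamma}. In the second case, if it is not pinned, then the previous
trap is not pinned either. That trap misses
$\sigma_{i_h}=c_{i_h}\sigma_{i_h+1}$, so its preimage misses $\sigma_{i_h+1}$.

If $h<h'$ and $\sigma_{i_h}$, $\sigma_{i_{h'}}$ have the same type, then
$\sigma_{i_{h'}}\in U_h$ by the maximality of $i_h$. By Lemma~\ref{lem-pigeon},
at most $P(N_0+N_1)$ indices are chosen. This proves Claim~3.

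\medskip
For every $j$, let $C_j$ be the context of the route from Claim~3, and let $B_j$
be the union of those traps of $C_j$ that do not contain $\sigma_j$. Their
number is at most $N_2=N_0+|\Gamma|\cdot P(N_0+N_1)$, which does not depend
on~$T$.

Assume that $T\ge P(N_2)$. By Lemma~\ref{lem-pigeon}, there are $j<j'$ such that
$\sigma_j$ and $\sigma_{j'}$ have the same type and $\sigma_{j'}\notin B_j$. The
route to $j$ is then also a route to $j'$. Every trap of $C_j$ that is not used
in $B_j$ is pinned and contains $\sigma_j$. It cannot contain $\sigma_{j'}$,
because $x\sigma_{j'}$ is a proper subtree of $x\sigma_j$ for every $x\in X$. By
Claim~2, $C_j\sigma_{j'}$ is a replacement. It is smaller, since $C_j$ is a
subsequence of $c_0\cdots c_{j-1}$ and $j<j'$. This contradicts tightness. Hence
$T<P(N_2)$, which is moderate.
\end{proof}

\subsection{Periodic components}

In a periodic component we have much less freedom, but one cut suffices: we
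remove the same number of periods from all variables.

\begin{lem}\label{lem-periodic}
Let $K$ be a periodic component of a tight configuration in which all spines are
long, and let $p$ and $\ph$ be as in Lemma~\ref{lem-phase}. Let $T$ be the
largest number such that, for every obligation of $K$, the spine begins with the
first $T$ symbols of $p^{(i)}$, where $i$ is the phase of its heads. Then $T$ is
moderate.
\end{lem}

\begin{proof}
Let $X$ be the set of variables in $K$. All sinks of $K$ are variables. By
Lemma~\ref{lem-phase}(b), every $u\in K$ therefore has the form $E[x]$, where
$x\in X$, the context $E$ contains no variable from $X$, and its hole is at a
prefix of $p^{(\ph(u))}$ of length less than $m$.

For $j\le T$, the first $j$ symbols of $p^{(\ph(u))}$ form a position of
$u\sigma$. This holds for heads by the choice of $T$, and it follows for all
$u\in K$ because the variables in $X$ are heads. Let $u_j$ be the subtree at
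this position. For $j<T$, let $c_j(u)$ be the corresponding letter with
$u_j=c_j(u)[u_{j+1}]$.

An unlabelled edge from $u$ to $v$ in $K$ gives $c_j(u)=c_j(v)$ for $j<T$. A
labelled edge gives $c_{j+1}(u)=c_j(v)$ for $j+1<T$. So a walk from $u$ to $v$
with $e$ labelled edges gives $c_{j+e}(u)=c_j(v)$ whenever $j+e<T$. Choose a
closed walk in $K$ with $g\in[1,m]$ labelled edges, and let $o$ be its starting
vertex. Then $c_{j+g}(o)=c_j(o)$ for $j+g<T$. Every $u\in K$ can be reached from
$o$ using at most $m$ labelled edges. Hence
\begin{equation}\label{eq-period}
c_j(u)=c_{j\bmod g}(u)\qquad\text{for all }u\in K,\ j<T-m .
\end{equation}

For all $i\ge0$ with $ig\le T-2m$, define the $X$-valuation $\sigma_i$ by
$x\sigma_i=x_{ig}$. Let $u=E[x]$ be as above, with the hole at depth $e$. By
\eqref{eq-period},
\[
u\sigma_i=c_0(u)\cdots c_{e-1}(u)[x_{ig}]
=c_{ig}(u)\cdots c_{ig+e-1}(u)[u_{ig+e}]=u_{ig}.
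\]
Thus $\sigma_i$ maps the two heads of an obligation of $K$ to the subtrees at
depth $ig$ on its spine, and so it satisfies the literal of this obligation. The
other obligations contain no variable from $X$. Hence every $\sigma_i$ satisfies
(R3). Moreover, $\loops(x\sigma_i)\subseteq\loops(x\sigma)$, since $x\sigma_i$
is a subtree of $x\sigma$.

Let $\Phi$ map an $X$-valuation $\tau$ to the $X$-valuation
$x\mapsto c_0(x)\cdots c_{g-1}(x)[x\tau]$. By \eqref{eq-period}, we have
$\Phi(\sigma_{i+1})=\sigma_i$. Let $B_i$ be the union of the preimages of the
skeleton traps under $\Phi^i$. Then $\sigma_i\notin B_i$, because
$\Phi^i(\sigma_i)=\sigma_0$.

Assume that $T\ge2m+g\cdot P(N_0)$. By Lemma~\ref{lem-pigeon}, there are $i<j$
such that $\sigma_i$ and $\sigma_j$ have the same type and
$\sigma_j\notin B_i$. Then $\sigma_{j-i}=\Phi^i(\sigma_j)$ satisfies (R1), and
its values have the same states as those of $\Phi^i(\sigma_i)=\sigma_0$. So
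$\sigma_{j-i}$ is a smaller replacement, which contradicts tightness. Hence
$T<2m+m\cdot P(N_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-height}}

Lemmas~\ref{lem-free} and~\ref{lem-periodic} show that after a moderate number
of steps a spine ends or leaves the others. It remains to show that spines
cannot leave and rejoin each other too often. For this we assign sorts to terms.

Let $p=p_0\cdots p_{\ell-1}$ be a non-empty word, and let every variable have
exactly one sort in $\Z_\ell\cup\{\bot\}$. A term $f(t_1,\ldots,t_q)$ \emph{has
sort $\bot$} if all $t_j$ have sort $\bot$. It \emph{has sort $i\in\Z_\ell$} if,
for all $j\in[1,q]$, the term $t_j$ has sort $i+1$ in case $j=p_i$, and sort
$\bot$ otherwise. A term may have several sorts or none.

A \emph{sorting} of a configuration consists of a word $p$ and of a sort for
every variable and every obligation, such that both heads of an obligation have
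the sort of that obligation. An obligation of sort $i\neq\bot$ is \emph{upper}.
It is \emph{faithful} if, in addition, its spine is a prefix of $p^{(i)}$.

\begin{lem}\label{lem-sorting}
The following holds:
\begin{enumerate}
\item[(a)] A sorting carries over when obligations are advanced. An advanced
obligation of sort $i\neq\bot$ gets sort $i+1$ if its spine begins with $p_i$,
and sort $\bot$ otherwise. All other obligations keep their sorts. In
particular, faithful obligations remain faithful.
\item[(b)] If all spines are long and $K$ is a periodic component, then there is
a sorting whose upper obligations are exactly the obligations of $K$. Their
sorts are the phases of their heads, and one of them is faithful.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), note that sorts of terms are preserved by every substitution that maps
each variable to a term of its sort. An expansion is such a substitution if we
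give the fresh variables the appropriate sorts. The two sides of a recorded
equation have a common sort. This property is preserved by decomposition, and it
guarantees that each elimination $x\mapsto t$ maps $x$ to a term of its sort. So
the mgu preserves sorts as well.

For (b), give each variable $x\in K$ the sort $\ph(x)$, and all other variables
the sort $\bot$. Every vertex outside $K$ then has sort $\bot$. Since all sinks
of $K$ are variables, Lemma~\ref{lem-phase}(b) shows by induction that every
$u\in K$ has sort $\ph(u)$. Parts (a) and (c) of that lemma give the rest.
\end{proof}

\begin{lem}\label{lem-progress}
From a tight configuration of size $m$ with at least one obligation, we can
reach, by advancing and closing, a tight configuration with fewer obligations
and of size $m^{2^{\poly(n)}}$.
\end{lem}

\begin{proof}
All configurations below are tight by Lemma~\ref{lem-step}. The words ``long''
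and ``moderate'' and the number $m$ always refer to the current configuration.
We start without a sorting, and at this stage we count all obligations as upper.
Once a sorting has been chosen, we maintain it by Lemma~\ref{lem-sorting}(a),
and it will always have a faithful obligation. We repeatedly carry out the first
of the following cases that applies, and we stop as soon as an obligation is
closed.

\medskip\noindent
\emph{Case 1.} Some spine is not long. We advance its obligation until the spine
is empty, and we close it.

\medskip\noindent
\emph{Case 2.} There is a sorting, and the spine of an obligation of sort
$i\neq\bot$ does not begin with the first $m$ symbols of $p^{(i)}$. We advance
this obligation, at most $m$ times, until it has sort $\bot$.

\medskip\noindent
\emph{Case 3.} Otherwise, we choose a source component $K$ whose obligations are
all upper. Without a sorting, any source component will do. With a sorting, let
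$U$ be the set of vertices that contain a variable of a sort other than $\bot$.
The heads of an obligation of sort $\bot$ are not in $U$. Both heads of an upper
obligation are in $U$: Case~2 does not apply and heads have height less than
$m$, so the spine passes through a variable in each head, and its sort is not
$\bot$. Hence no edge enters $U$ from outside. The faithful obligation shows
that $U\neq\emptyset$. So $U$ contains a source component $K$, as required.

\smallskip\noindent
\emph{Case 3.1.} $K$ is reducible. We advance the set of its obligations once.
By Lemma~\ref{lem-reducible}, this decreases $\lambda$.

\smallskip\noindent
\emph{Case 3.2.} $K$ is periodic. We switch to the sorting from
Lemma~\ref{lem-sorting}(b). This creates no new upper obligation. Let $T$ be the
moderate number from Lemma~\ref{lem-periodic}. Some obligation of $K$, of sort
$i$, has a spine that does not begin with the first $T+1$ symbols of $p^{(i)}$.
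We advance it $T$ times. If its spine is now empty, we close it. Otherwise, we
advance it once more, and it gets sort $\bot$.

\smallskip\noindent
\emph{Case 3.3.} $K$ is free. Let $T$ be the moderate number from
Lemma~\ref{lem-free}. We advance the set of all obligations of $K$ exactly $T$
times. If one of their spines is now empty, we close that obligation. Otherwise,
we advance the set once more.

The variables of $K$ occurred in no other heads. In each of these steps, the
recorded equations only identify fresh variables with the same argument index.
So the new heads are variables that occur in no other heads, and in the last
step obligations that move to different arguments get different heads. The
obligations of $K$ are thus distributed over at least two free components. We
repeat Case~3.3 with one of them, regardless of the other cases. After at most
$k$ repetitions an obligation is closed.

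\medskip
The number of upper obligations never increases. It decreases in Case~2, and
also in Case~3.2 unless we stop there. So these two cases occur at most $k$
times in total. An uninterrupted block of applications of Case~3.1 has length at
most $\lambda$, taken at the beginning of the block. Altogether, the procedure
consists of $O(k)$ stages, each with a moderate number of operations. By
Lemma~\ref{lem-step}, each stage raises the size to a power $2^{\poly(n)}$ at
most. Since $k\le\poly(n)$, the same holds for their composition.
\end{proof}

We can now finish the proof of Theorem~\ref{thm-height}. We start with the
configuration from Lemma~\ref{lem-initial} and apply Lemma~\ref{lem-progress} at
most $k$ times, until no obligation is left. The final configuration has size
\[
(n+1)^{(2^{\poly(n)})^k}\le 2^{2^{\poly(n)}}.
\]
The neutral obligation has been advanced along its entire initial spine. So the
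final skeleton contains a term in which this spine is a position. Since the
skeleton is closed under subterms, its size is at least the length of the spine,
which is the height of $x_*\sigma_*$. The variable $x_*$ was arbitrary. This
proves Theorem~\ref{thm-height}, and with it Theorem~\ref{thm-main}.

\section{An $\EXP$ lower bound}

We record a lower bound that follows directly from known results. A term $t$ is
\emph{ground reducible} with respect to a rewrite system if every ground
instance of $t$ has a subtree that is an instance of a left-hand side. Comon and
Jacquemard \cite{CJ03} proved that deciding this property, for a given term and
a given system, is $\EXP$-complete.

\begin{prop}
The uniform existential theory of term rewrite graphs is $\EXP$-hard.
\end{prop}

\begin{proof}
Replace every rule with left-hand side $l$ by the rule $(l,a,l)$. The term $t$
fails to be ground reducible for the original system if and only if the new
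system satisfies $\exists\overline{x}\,\neg(t\xrightarrow{a}t)$, where
$\overline{x}$ lists the variables of $t$. The class $\EXP$ is closed under
complement.
\end{proof}

\section{Open problems}

We have shown that the existential theory of one-step rewriting is decidable for
arbitrary finite systems. Its exact complexity remains open between $\EXP$ and
$3\NEXP$. One exponential in our upper bound comes from writing down the
solution as a tree. It would disappear if there were always a solution with only
doubly exponentially many different subtrees. We also do not know the worst-case
complexity for a fixed rewrite system.

Our argument uses that the variables of a rule application are local to one
atom. This fails for unrestricted context equations. It would be interesting to
know whether context unification \cite{Jez19} remains decidable if the values of
some variables are required to be irreducible with respect to a non-linear
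rewrite system.

\begin{thebibliography}{99}

\bibitem{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem{CSTT99}
A.-C.~Caron, F.~Seynhaeve, S.~Tison, and M.~Tommasi.
Deciding the satisfiability of quantifier free formulae on one-step rewriting.
In \emph{Proc.\ RTA 1999}, LNCS 1631. Springer, 1999.

\bibitem{CJ03}
H.~Comon and F.~Jacquemard.
Ground reducibility is EXPTIME-complete.
\emph{Information and Computation}, 187(1):123--153, 2003.

\bibitem{DCC95}
M.~Dauchet, A.-C.~Caron, and J.-L.~Coquid\'e.
Automata for reduction properties solving.
\emph{Journal of Symbolic Computation}, 20(2):215--233, 1995.

\bibitem{DT90}
M.~Dauchet and S.~Tison.
The theory of ground rewrite systems is decidable.
In \emph{Proc.\ LICS 1990}. IEEE, 1990.

\bibitem{DJK93}
N.~Dershowitz, J.-P.~Jouannaud, and J.~W.~Klop.
More problems in rewriting.
In \emph{Proc.\ RTA 1993}, LNCS 690. Springer, 1993.

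\bibitem{FR79}
J.~Ferrante and C.~Rackoff.
\emph{The Computational Complexity of Logical Theories}.
Lecture Notes in Mathematics 718. Springer, 1979.

\bibitem{GL14}
S.~G\"oller and M.~Lohrey.
The complexity of the first-order theory of ground tree rewrite graphs.
\emph{Logical Methods in Computer Science}, 10(1:7), 2014.

\bibitem{Jez19}
A.~Je\.z.
Deciding context unification.
\emph{Journal of the ACM}, 66(6), 2019.

\bibitem{LSV11}
J.~Levy, M.~Schmidt-Schau\ss, and M.~Villaret.
On the complexity of bounded second-order unification and stratified context
unification.
\emph{Logic Journal of the IGPL}, 19(6):763--789, 2011.

\bibitem{LR99}
S.~Limet and P.~R\'ety.
A new result about the decidability of the existential one-step rewriting
theory.
In \emph{Proc.\ RTA 1999}, LNCS 1631. Springer, 1999.

\bibitem{Mar97}
J.~Marcinkowski.
Undecidability of the first order theory of one-step right ground rewriting.
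In \emph{Proc.\ RTA 1997}, LNCS 1232. Springer, 1997.

\bibitem{MRS05}
M.~M\"uller-Olm, O.~R\"uthing, and H.~Seidl.
Checking Herbrand equalities and beyond.
In \emph{Proc.\ VMCAI 2005}, LNCS 3385. Springer, 2005.

\bibitem{NPR97}
J.~Niehren, M.~Pinkal, and P.~Ruhrberg.
On equality up-to constraints over finite trees, context unification, and
one-step rewriting.
In \emph{Proc.\ CADE-14}, LNCS 1249. Springer, 1997.

\bibitem{NTT00}
J.~Niehren, S.~Tison, and R.~Treinen.
On rewrite constraints and context unification.
\emph{Information Processing Letters}, 74(1--2):35--40, 2000.

\bibitem{Pla85}
D.~A.~Plaisted.
Semantic confluence tests and completion methods.
\emph{Information and Control}, 65:182--215, 1985.

\bibitem{SS02}
M.~Schmidt-Schau\ss.
A decision algorithm for stratified context unification.
\emph{Journal of Logic and Computation}, 12(6):929--953, 2002.

\bibitem{STTT01}
F.~Seynhaeve, S.~Tison, M.~Tommasi, and R.~Treinen.
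Grid structures and undecidable constraint theories.
\emph{Theoretical Computer Science}, 258:453--490, 2001.

\bibitem{Tre98}
R.~Treinen.
The first-order theory of linear one-step rewriting is undecidable.
\emph{Theoretical Computer Science}, 208:179--190, 1998.

\bibitem{Vor02}
S.~Vorobyov.
The undecidability of the first-order theories of one step rewriting in linear
canonical systems.
\emph{Information and Computation}, 175(2):182--213, 2002.

\end{thebibliography}

\end{document}
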